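# The semismooth Newton augmented Lagrangian method is exponential with one penalty parameter and polynomial with many

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the total number of steps taken by the proximal augmented Lagrangian method when its subproblems are solved by the semismooth Newton method with backtracking. We construct a well-scaled linear program, with $n+2$ variables and $2n+4$ constraints, on which the method needs more than $2^{n-3}$ steps. The bound holds for every nondecreasing sequence of penalty parameters and every relative error tolerance. We then show that one penalty parameter per constraint, updated by an explicit rule, makes the number of Newton steps polynomial. The rule extends to semidefinite constraints and needs no barrier, smoothing or error bound condition.

## 1. Introduction

Augmented Lagrangian methods (ALMs) with a semismooth Newton inner solver are among the most effective algorithms for large linear and semidefinite programs [4, 5]. Their convergence theory mostly counts outer iterations. Building on Rockafellar [2] and Eckstein and Silva [3], Yang, Zhu, Liang and Toh [1] analyze a preconditioned proximal ALM with a relative error criterion, called rip²ALM. They prove an ergodic rate $O(1/\sum_{i<k}\sigma_i)$, where $\sigma_i$ are the penalty parameters, and an asymptotic (super)linear rate under an error bound.

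Both rates can be made arbitrarily fast by increasing the penalties. As noted in [1], the subproblems then become harder. The underlying question is therefore about total work:

> Can the parameters be chosen so that the total number of Newton steps is polynomial, as it is for interior-point methods?

### Previous results

- For linear programming, Li, Sun and Toh [5] prove asymptotic superlinear convergence and a finite termination property. Mangasarian [6, 7] proves finite termination of Newton methods for the piecewise quadratic subproblems. These results give no polynomial bound.
- General bounds on the total work of ALMs are polynomial in $1/\varepsilon$, rather than in $\log(1/\varepsilon)$ [8, 9]. For linearly constrained problems, Sujanani, Ghadimi and Wolkowicz [10] recently obtained the optimal first-order bound $O(1/\varepsilon)$ for KKT residuals.
- Dai, Diao, Liu and Zhang [11] recently proved an $O(\sqrt m\log(1/\varepsilon))$ bound for a *smoothing* Newton method on symmetric cones of rank $m$. Their augmented Lagrangian contains a logarithmic barrier, and the method follows a central path.
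- Exponential lower bounds are known for the simplex method [12, 13], regularization paths [14] and Wolfe's method [15]. They do not apply to the ALM, whose Newton steps can change many active constraints at once.

To our knowledge, neither a polynomial upper bound nor a superpolynomial lower bound was known for the semismooth Newton ALM, even on linear programs.

### New results

**Theorem 1** answers the question negatively for a scalar nondecreasing penalty. A single linear program defeats all such schedules, including those chosen with full knowledge of the instance. It also shows that the Newton methods of [6, 7] with Armijo backtracking are exponential.

**Theorem 2** answers the question positively when each constraint has its own penalty. The inner solver and the multiplier update are unchanged. For $m$ linear inequalities, or a linear matrix inequality of order $m$, the method needs $O(m\log(R/\varepsilon))$ outer iterations, where $R$ measures the size of a solution. The number of Newton steps per outer iteration is polynomial in $m$ and independent of the data.

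The hard instance uses the folding idea of Klee and Minty [12], with graded scales as in Goldfarb and Sit [13]. Raising individual penalties when the residual fails to drop goes back to Powell [16]. The determinant argument for Theorem 2 is adapted from rescaling algorithms [17–20]. All arithmetic is exact.

## 2. The lower bound

### 2.1 The method

Consider the linear program with zero objective and constraints $g(x):=Ax-b\le0$. Fix $S\succ0$, and start from $x^0$ with $\mu^0=0$. Up to an additive constant and the factor $\sigma_k$, the $k$th subproblem of rip²ALM minimizes

$$
\phi_k(u)=\tfrac12\|(g(u)+v)_+\|^2+\tfrac q2\|u-x^k\|_S^2,\qquad v=\mu^k/\sigma_k,\quad q=\tau_k/\sigma_k^2 .
$$

A row $a$ is *active* at $u$ if $g_a(u)+v_a>0$. Let $J=J(u)$ be the set of active rows. Starting from $u=x^k$, the inner solver repeats the semismooth Newton step

$$
d=-(A_J^\top A_J+qS)^{-1}\nabla\phi_k(u),\qquad u^+=u+\alpha d .
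$$

We allow any line search with the following property.

**(L)** We have $\alpha\in(0,1]$ and $\phi_k(u^+)\le\phi_k(u)$. If $J(u+d)\subseteq J(u)$, then $\alpha=1$.

Armijo backtracking from $\alpha=1$, with sufficient-decrease constant at most $1/2$, satisfies (L). Indeed, $J(u+d)\subseteq J(u)$ implies $\phi_k(u+d)\le\phi_k(u)+\frac12\nabla\phi_k(u)^\top d$.

An inner iterate may be accepted as $x^{k+1}$ when it passes a stopping test. The multiplier is then updated to $\mu^{k+1}=(\mu^k+\sigma_kg(x^{k+1}))_+$. Write

$$
\Delta=\sigma_k\nabla\phi_k(x^{k+1}),\qquad z^k=(x^k-x^0,\mu^k),\qquad \|(x,\mu)\|_k^2=\tau_k\|x\|_S^2+\|\mu\|^2 .
$$

A run uses one of two tests throughout.

**(R)** The relative criterion of [1], with $\rho\in[0,1)$, $w^0=x^0$ and $w^{k+1}=w^k-\sigma_k\Delta$:

$$
2|\langle w^k-x^{k+1},\sigma_k\Delta\rangle|+\|\sigma_k\Delta\|^2\le\rho\|z^{k+1}-z^k\|_k^2 .
$$

**(B)** Rockafellar's relative criterion [2, 5], with $\rho_k\in[0,1)$:

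$$
\|\sigma_k\Delta\|\le\rho_k\sqrt{\tau_k}\,\|z^{k+1}-z^k\|_k .
$$

An *operation* is a Newton step or a multiplier update.

### 2.2 The instance

Let $n\ge10$, and put

$$
N=2^n,\quad \omega=N^{-20},\quad \gamma=\omega^3,\quad \delta_0=\gamma^{3n},\quad \beta_i=(\gamma/2)^i,\quad c=(\omega,1,\dots,1)\in\mathbb R^{n+1}.
$$

The variables are $x=(x_0,\dots,x_n)$ and $y$. The constraints are

$$
x_i\pm\gamma x_{i-1}\le\beta_i\ \ (1\le i\le n),\qquad \pm x_0\le2,\qquad \pm y-\delta_0c^\top x\le0. \tag{1}
$$

The starting point is $x_i^0=-\beta_i$, $y^0=0$. It lies within distance $2$ of the origin, which is feasible. The point with $x_n=\beta_n/2$ and all other coordinates zero is strictly feasible.

The encoding length is $O(n^3)$. All rows have norm in $[1,1+\gamma]$, and $\|A^\top A-2I\|\le\gamma$.

**Theorem 1.** *Run the method on (1). Let $S$ be $A^\top A$, or any diagonal matrix with entries in $[1,N]$, such as $I$. Suppose that the positive parameters satisfy*

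$$
\sigma_j\le N\sigma_k\ \ (j\le k),\qquad N^{-1}\le\tau_k\le N,\qquad \prod_k\max\{1,\tau_{k+1}/\tau_k\}\le N .
$$

*Under (B), suppose also that $\prod_k\frac{1+\rho_k}{1-\rho_k}\le N$.*

*Then during the first $2^{n-3}$ operations, every iterate is at distance at least $1/3$ from the feasible set. Its largest constraint violation is at least one third of the initial one.*

Every nondecreasing penalty sequence is allowed, however fast it grows. Any fixed sequence $(\tau_k)$ admitted in [1] is allowed once $n$ is large. If every subproblem receives at least one Newton step, at least half of the operations are Newton steps.

**Idea of the proof.** The last pair of constraints pushes each $x_i$ upward against its constraints. The iterates therefore stay near the curve

$$
t_i=1-2|t_{i-1}|,\qquad t_i=x_i/\beta_i .
$$

This curve describes $n$ iterations of the tent map and has $2^n$ linear pieces. Newton steps follow one piece at a time. At a corner, a step can release several constraints, which might open a shortcut. A sign argument shows that these constraints become active again before $x_0$ can move appreciably. The stopping test ensures that multiplier updates do not open a shortcut either.

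## 3. Proof of Theorem 1

### 3.1 Reduction and a priori bounds

The matrix $S$ does not couple $y$ to $x$. By symmetry, $y$ stays zero and the last two rows of (1) have equal multipliers. We may thus delete $y$ and replace these rows by the single row

$$
g_*(x)=-\delta c^\top x,\qquad \delta=\sqrt2\,\delta_0 .
$$

Its multiplier $\nu$ is $\sqrt2$ times their common multiplier. This changes neither the iterates nor the tests.

For both choices of $S$ we have $I\preceq S\preceq2NI$, and there are $D_i\in[1,N]$ such that

$$
|(Se)_i-D_ie_i|\le\gamma\|e\|_\infty\quad\text{for all }e. \tag{2}
$$

Write $g_{i,\pm}(u)=u_i\pm\gamma u_{i-1}-\beta_i$. These two rows form *level* $i$. At $x^0$ only $g_*$ is violated, by an amount $r_0\le\delta(\omega+\gamma)$. Put

$$
\eta=N^6\delta\omega,\qquad\text{so that}\qquad \eta\le N^{-13}\gamma^{3n}.
$$

**Lemma 1.** *Let $k<N$. At the start of outer iteration $k$,*

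$$
\|v\|\le\eta,\qquad 2\phi_k(x^k)\le\eta^2,\qquad \|x^k-x^0\|\le\sigma_k\eta .
$$

*If the iteration is completed, then $\|\mu^{k+1}\|\le\sigma_k\eta$ and $\|A^\top\mu^{k+1}\|\le\eta$.*

*Proof.* We have

$$
\sigma_k\Delta=\sigma_kA^\top\mu^{k+1}+\tau_kS(x^{k+1}-x^k). \tag{3}
$$

Take the inner product with $x^{k+1}-x^0$, and use $\sigma_k\langle\mu^{k+1},g(x^{k+1})\rangle=\langle\mu^{k+1},\mu^{k+1}-\mu^k\rangle$. This gives

$$
\langle z^{k+1}-z^k,z^{k+1}\rangle_k\le\sigma_kr_0\|\mu^{k+1}\|+\langle\sigma_k\Delta,x^{k+1}-x^0\rangle. \tag{4}
$$

Under (R), twice the last term is at most

$$
\|w^k-x^0\|^2-\|w^{k+1}-x^0\|^2+\|z^{k+1}-z^k\|_k^2 .
$$

Set $a_k^2=\|z^k\|_k^2+\|w^k-x^0\|^2$ and $\hat a_k^2=\|z^{k+1}\|_k^2+\|w^{k+1}-x^0\|^2$. Then (4) gives $\hat a_k^2\le a_k^2+2\sigma_kr_0\hat a_k$, so $\hat a_k\le a_k+2\sigma_kr_0$.

Under (B), omit the $w$ terms from these definitions. Then (4) gives $(1-\rho_k)\hat a_k\le(1+\rho_k)a_k+\sigma_kr_0$.

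In both cases $a_0=0$ and $a_{k+1}\le\max\{1,\tau_{k+1}/\tau_k\}^{1/2}\hat a_k$. Hence

$$
a_k,\ \hat a_k\le2N^{3/2}r_0\sum_{j\le k}\sigma_j\le N^4\delta\omega\sigma_k=\sigma_k\eta/N^2 .
$$

This bounds $v$, $x^k-x^0$ and $\mu^{k+1}$. The bound on $\phi_k(x^k)$ follows from $r_0\le\eta/N^2$ and, for $k\ge1$, from $g(x^k)_+\le\mu^k/\sigma_{k-1}$. Finally, (3) and either test give

$$
\sigma_k\|A^\top\mu^{k+1}\|\le3N\|z^{k+1}-z^k\|_k\le\sigma_k\eta .\qquad\square
$$

Consider a Newton step from $u$ in outer iteration $k<N$. Write

$$
x=x^k,\qquad p=u+d,\qquad e=p-x .
$$

Put $\lambda_a=g_a(p)+v_a$ for $a\in J(u)$, and $\lambda_a=0$ otherwise. The point $p$ minimizes the quadratic model of $\phi_k$ at $u$, so

$$
\|\lambda\|^2+q\|e\|_S^2+\|A_Jd\|^2+q\|d\|_S^2=2\phi_k(u)\le\eta^2. \tag{5}
$$

We use the following consequences of (5), (L) and $\|v\|\le\eta$ repeatedly.

- Every iterate satisfies $g\le\eta$. A row with $g_a\le-\eta$ is inactive.
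- A row $a$ active at $u$ satisfies $|g_a(u)|\le\eta$, $|(Ad)_a|\le\eta$ and $-2\eta\le g_a(p)\le\eta$. Hence $g_a(u^+)\ge-2\eta$.
- An active row with $\lambda_a>0$ is still active at $u^+$.

### 3.2 Geometry

Define

$$
h_0(u)=u_0+1,\qquad h_i(u)=\max_\pm g_{i,\pm}(u)=u_i+\gamma|u_{i-1}|-\beta_i\quad(1\le i\le n).
$$

The *tube* consists of the points $u$ with $u_0\le1$, with $h_i(u)\ge-N\eta$ for $i\ge0$, and with $h_i(u)\le\eta$ for $i\ge1$. A point of the tube is *good* if $u_0\le-1/2$.

**Lemma 2.**

*(a) In the tube, $|u_i|\le1.1\beta_i$ for all $i$. At a good point, $-c^\top u\ge0.4\omega$.*

*(b) If $u$ is in the tube and $u_0\le-1+1/(4N)$, then $h_i(u)=g_{i,-}(u)$ for $i\ge1$, and all rows $(i,+)$ are inactive.*

*Proof.* Let $t_i=u_i/\beta_i$ and $\xi=N\eta/\beta_n$. Then $|t_0|\le1+\xi$ and $\big|t_i-(1-2|t_{i-1}|)\big|\le\xi$. By induction, $|t_i|\le1+(2^{i+1}-1)\xi\le1.1$. Since $\sum_{i\ge1}\beta_i\le\gamma$, (a) follows.

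For (b), the inequality $t_i+1\le2(t_{i-1}+1)+\xi$ gives $t_i\le-1/2$ for all $i$. Thus $g_{i,+}(u)=g_{i,-}(u)+2\gamma u_{i-1}\le\eta-2\beta_i<-\eta$. $\square$

At a good point, $g_*$ is active and the rows $\pm x_0\le2$ are inactive. Call a level *free*, *single* or *double* if it has zero, one or two active rows. With $F=\delta\lambda_*$, stationarity of the quadratic model at $p$ reads

$$
\lambda_{i,+}+\lambda_{i,-}+\gamma(\lambda_{i+1,+}-\lambda_{i+1,-})+q(Se)_i=c_iF\qquad(0\le i\le n). \tag{6}
$$

Here $\lambda_{0,\pm}=\lambda_{n+1,\pm}=0$.

### 3.3 Steps with no double level

**Lemma 3.** *Let $u$ and $x$ be good, and suppose that no level is double at $u$.*

*(a) If $u_0,x_0\le-1+1/(4N)$, then*

$$
h_i(u^+)\ge\min\{h_i(u),\,h_i(x)-\eta,\,-2\eta\}\qquad(0\le i\le n). \tag{7}
$$

*(b) If $q\le\delta^2$, then (7) holds, and every active row $(i,\pm)$ stays active. Every free level $i$ has $d_i\ge\omega/(2N^2)$. If some level is free, then $\|u^+-u\|_\infty\le\eta/\gamma$. If none is free, then $|u_0^+-u_0|\le3/N$.*

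*Proof.* For single levels, (7) follows from $g_a(u^+)\ge-2\eta$. Let $\mathcal I$ consist of the index $0$ and the free levels.

For a single level with active row $(i,s_i)$, we have $|d_i+\gamma s_id_{i-1}|\le\eta$. Since $e=d+u-x$, Lemma 2(a) gives

$$
|e_i+\gamma s_ie_{i-1}|\le\zeta \tag{8}
$$

with $\zeta=4\gamma$. In case (a) we use the smaller value $\zeta=2N\eta$. This is valid by Lemma 2(b), because the left side is then $|g_{i,-}(p)-h_i(x)|$.

Put $f=F/q$, $l_i=(\lambda_{i,+}+\lambda_{i,-})/q$ and $X=\max\{\|e\|_\infty,\|l\|_\infty\}$. By (2) and (6),

$$
|D_ie_i+l_i-c_if|\le2\gamma X .
$$

For $i\in\mathcal I$ we have $l_i=0$. For $i\notin\mathcal I$, (8) gives $|e_i|\le\gamma X+\zeta$. Therefore $X\le|f|+2N\gamma X+N\zeta$, so $X\le2(|f|+N\zeta)$. It follows that

$$
|D_ie_i-c_if|\le4\gamma(|f|+N\zeta)\qquad(i\in\mathcal I), \tag{9}
$$

$$
|e_i|\le2\gamma|f|+2\zeta,\qquad |l_i-f|\le4N\gamma|f|+2N\zeta\qquad(i\notin\mathcal I). \tag{10}
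$$

Lemma 2(a) also gives $qf=\delta\lambda_*\ge\delta^2(0.4\omega-c^\top e)$. Substituting (9) and (10), we obtain

$$
f\Big(\frac q{\delta^2}+\sum_{i\in\mathcal I}\frac{c_i^2}{D_i}\Big)+4(n+1)\gamma|f|\ge0.3\omega. \tag{11}
$$

The sum lies in $[\omega^2/N,\,n+1]$, and $4(n+1)\gamma<\omega^2/N$. Hence $f>0$.

*(a)* By (9), $e_0\ge\omega f/N-4\gamma(f+N\zeta)\ge-\eta$. For a free level,

$$
g_{i,-}(p)-h_i(x)=e_i-\gamma e_{i-1}\ge f/N-6\gamma(f+N\zeta)\ge-\eta .
$$

The functions $h_0$ and $g_{i,-}$ are affine, $h_i\ge g_{i,-}$ with equality at $u$, and $u^+$ lies between $u$ and $p$. This proves (7).

*(b)* Now (11) gives $f\ge\omega/N$, so $\gamma\le N^{-39}f$. By (10), $l_i>0$ on every single level, so its row stays active. By (9), $e_0>0$, which proves (7) for $i=0$. Also, (9) and Lemma 2(a) give

$$
d_i\ge\frac f{2N}\ \text{ on free levels},\qquad \|d\|_\infty\le3f+1\le\frac{2Nf}\omega .
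$$

Thus a free level satisfies

$$
h_i(u^+)\ge h_i(u)+\alpha(d_i-\gamma|d_{i-1}|)\ge h_i(u)+\frac{\alpha f}{4N},
$$

which proves (7). If such a level exists, the bounds $h_i(u^+)\le\eta$ and $h_i(u)\ge-N\eta$ force $\alpha f\le5N^2\eta$. Hence $\|\alpha d\|_\infty\le10N^3\eta/\omega\le\eta/\gamma$.

Finally, suppose that all levels are single. Since $g_{1,+}(u)\le\eta-\gamma$, the active row of level $1$ is $(1,-)$. So $2\gamma u_0^+=g_{1,+}(u^+)-g_{1,-}(u^+)\le3\eta$. Also $u_0^+\ge\min\{u_0,x_0\}$, so $u^+$ lies in the tube. The inequalities $|d_i|\ge\gamma|d_{i-1}|-\eta$ and Lemma 2(a) now give

$$
\gamma^n|\alpha d_0|\le|\alpha d_n|+2\eta\le2.2\beta_n+2\eta .
$$

As $\beta_n=\gamma^n/N$, we obtain $|\alpha d_0|\le3/N$. $\square$

### 3.4 Steps at a corner

**Lemma 4.** *Let $u$ and $x$ be good, and let $q\le\delta^2$. Suppose that no level is free at $u$ and that level $j$ is double. Then $u^+=p$, $\|d\|_\infty\le\gamma^{2n}$, and (7) holds. There are also signs $s_1,\dots,s_n$ with the following properties.*

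*(a) The rows $(l,-s_l)$, $l\ne j$, are inactive at all points within sup-distance $\gamma^{2n}$ of $p$.*

*(b) If some level is free at $p$, then row $(j,-s_j)$ is inactive at $p$, and every free level $i$ satisfies*

$$
i<j,\qquad \prod_{l=i+1}^j(-s_l)=-1. \tag{12}
$$

*Proof.* For each $l\ne j$, choose an active row $(l,s_l)$. Let $\bar u$ be the point where these rows and both rows of level $j$ vanish. Level $j$ determines $\bar u_{j-1}=0$ and $\bar u_j=\beta_j$. The other coordinates follow by substitution in both directions. The same substitution shows that if these rows have absolute value at most $2\eta$ at some point, then that point is within $4\eta\gamma^{-n}\le\gamma^{2n}/2$ of $\bar u$. This applies to $u$ and to $p$.

Put $\bar t_i=\bar u_i/\beta_i$, so that $\bar t_l+2s_l\bar t_{l-1}=1$ for $l\ne j$. For $i\ge j$, $\bar t_i$ is an odd integer. For $i<j-1$, it is an odd multiple of $2^{i+1-j}$ lying in $(-1,1)$. Therefore $\bar u_0\ge-1+1/N$, and

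$$
|g_{l,-s_l}(\bar u)|=4\beta_l|\bar t_{l-1}|\ge4\gamma^n/N^2\qquad(l\ne j).
$$

These values of $g_{l,-s_l}$ must be negative, because $g(u)\le\eta$ and $u$ is close to $\bar u$. This proves (a), and shows that $j$ is the only double level. It also shows that $J(p)\subseteq J(u)$, so $u^+=p$ by (L). Since $p_0\ge-1$, (7) holds and $p$ lies in the tube.

For (b), note that $F\ge-\delta^2c^\top p\ge\delta^2\omega/3$. By (2) and Lemma 2(a), $|(Se)_i|\le2N\gamma$ for $i\ge1$. Writing $\Lambda_i=\lambda_{i,+}+\lambda_{i,-}$, we can therefore express (6) as

$$
\Lambda_i=F_i-\gamma(\lambda_{i+1,+}-\lambda_{i+1,-}),\qquad F_i\in[F/2,\,3F/2]\qquad(1\le i\le n).
$$

For $l\ne j$ we have $\lambda_{l,+}-\lambda_{l,-}=s_l\Lambda_l$. Downward induction gives $\Lambda_i\in[F/4,2F]$ for $i\ge j$. So none of these levels is free at $p$.

Choose $s_j$ so that $\lambda':=\lambda_{j,-s_j}\le\lambda_{j,s_j}$. If $\lambda'>0$, then $|\lambda_{j,+}-\lambda_{j,-}|\le\Lambda_j$. The induction continues to level $1$, and no level is free at $p$.

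If $\lambda'\le0$, then row $(j,-s_j)$ is inactive at $p$, and $\lambda_{j,+}-\lambda_{j,-}=s_j(\Lambda_j+2|\lambda'|)$. The recursion is affine, so

$$
\Lambda_i=\Lambda_i^0+2|\lambda'|\prod_{l=i+1}^j(-\gamma s_l)\qquad(i<j).
$$

Here $\Lambda_i^0\in[F/4,2F]$ is the value obtained by omitting the term $2|\lambda'|$. A level $i<j$ is free at $p$ only if $\Lambda_i\le0$, and this forces (12). $\square$

### 3.5 Multiplier updates

**Lemma 5.** *Let $k<N$. If $\sigma_k\delta\ge N^7$ and $x^{k+1}$ is good, then no level is free at the start of outer iteration $k+1$.*

*Proof.* For $j\in\{k,k+1\}$, put $M_i^j=\mu^j_{i,+}+\mu^j_{i,-}$, with $M^j_{n+1}=0$. By Lemma 1, $\|A^\top\mu^j\|\le\eta$ and $\nu^j\le\sigma_k\eta$. Coordinate $i\ge1$ of $A^\top\mu^j$ gives

$$
|M_i^j-\delta\nu^j|\le\eta+\gamma M_{i+1}^j .
$$

By downward induction, $M_i^j\le2(\delta\nu^j+\eta)$. Hence

$$
|M_i^j-\delta\nu^j|\le2\eta+2\gamma\delta\sigma_k\eta\le0.1\,\sigma_k\delta^2\omega .
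$$

On the other hand, Lemma 2(a) gives $\delta(\nu^{k+1}-\nu^k)\ge0.4\,\sigma_k\delta^2\omega$. Thus $M_i^{k+1}>M_i^k$. So some row of level $i$ is strictly violated at $x^{k+1}$. That row is active in the next subproblem, whatever $\sigma_{k+1}$ is. $\square$

### 3.6 Completion of the proof

We show by induction over the first $N/8$ operations that, after $T$ Newton steps,

$$
h_i(u)\ge-(T+2)\eta\quad(0\le i\le n),\qquad u_0\le-1+\frac{3T+1}N. \tag{13}
$$

This holds initially, and it implies that $u$ is good. The first part of (13) is preserved by any step satisfying (7), because $x^k$ is an earlier iterate.

Let $k_0$ be the first index with $\sigma_{k_0}\delta\ge N^8$, or $\infty$ if there is none.

**Iterations $k<k_0$.** By Lemma 1 and descent, every inner iterate satisfies

$$
\|u-x^0\|\le\eta/\sqrt q+\sigma_k\eta\le N\sigma_k\eta\le N^{-5}.
$$

Lemma 2(b) excludes double levels, and Lemma 3(a) gives (7). So (13) is preserved.

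**Iterations $k\ge k_0$.** Here $\sigma_k\delta\ge N^7$ and $q\le\delta^2$. We add to the induction the claim that the iterate is in one of three states.

- **State I.** No level is free.
- **State II.** Some level is free, and $u$ was reached from $x^{k_0}$ by steps of sup-norm at most $\eta/\gamma$.
- **State III.** Some level is free, and $u$ was reached by such steps, within one subproblem, from the endpoint $p$ of a step described in Lemma 4. Row $(j,-s_j)$ is inactive, and all free levels satisfy (12).

Iteration $k_0$ starts in State I or II. By Lemma 5, all later iterations start in State I. It remains to consider a Newton step from each state.

In State I, if all levels are single, Lemma 3(b) applies and leads to State I. Otherwise Lemma 4 applies and leads to State I or III.

In State II, $u_0\le-1+N^{-5}+N\eta/\gamma$. So Lemma 2(b) excludes double levels, and Lemma 3(b) leads to State I or II.

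In State III, $\|u-p\|_\infty\le N\eta/\gamma\le\gamma^{2n}$. By Lemma 4(a) and the definition of the state, all rows $(l,-s_l)$ are inactive. So Lemma 3(b) applies: the step has sup-norm at most $\eta/\gamma$, and no new level becomes free. We must check that row $(j,-s_j)$ stays inactive.

Let $i$ be the largest free level. For $i<l\le j$, row $(l,s_l)$ is active, so $|d_l+\gamma s_ld_{l-1}|\le\eta$. By (12),

$$
d_j\le-\gamma^{j-i}d_i+2\eta .
$$

Since $d_i\ge\omega/(2N^2)$, the change of row $(j,-s_j)$ along $d$ is

$$
d_j-\gamma s_jd_{j-1}\le2d_j+\eta\le-\gamma^n\omega/N^2+5\eta<0 .
$$

The row stays inactive, and the new state is I or III.

In every case, (7) holds and $u_0$ moves by at most $3/N$. This proves (13).

Thus all iterates considered are good. A feasible point has $c^\top x\ge0$ and $x_i\le\beta_i$ for $i\ge1$, so it has $x_0\ge-\gamma/\omega$. This gives the distance bound. By Lemma 2(a), the last two rows of (1) are violated by at least $0.4\delta_0\omega$, while the initial violation is at most $\delta_0(\omega+\gamma)$. Theorem 1 follows. $\blacksquare$

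### 3.7 Consequence for finite Newton methods

**Corollary.** *For the data (1), each of the following methods, started at $x^0$ with Armijo backtracking, needs more than $2^{n-3}$ steps to reach a minimizer.*

1. *The generalized Newton method [6] on $\frac12\|(Au-b)_+\|^2+\frac q2\|u-x^0\|^2$, with $q=\delta_0^4$.*
2. *The regularized Newton method [7] on $\frac12\|(Au-b)_+\|^2$, using the matrix $A_J^\top A_J+qI$ for any fixed $q>0$.*

*Proof.* For the first method, apply Theorem 1 with $S=I$, $\tau_0=1$, $\sigma_0=\delta_0^{-2}$ and $\rho=0$. The first $N/8$ iterates have objective value at least $0.08\delta^2\omega^2>q$. The origin has value at most $q$.

For the second method, (5) and (6) hold with $v=0$ and $x=u$. If $q>\delta^2$, then (5) gives $\|d\|\le N^6\omega$. If $q\le\delta^2$, the three-state argument applies unchanged, starting in State II. In both cases $u_0\le-1/2$ for $N/8$ steps. $\square$

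## 4. A penalty rule that gives polynomial complexity

The notation of this section is independent of Section 3. Consider the system

$$
G(x):=\mathcal Ax-B\preceq0,
$$

where $G$ takes values in the symmetric $m\times m$ matrices and $m\ge2$. We may assume that $\mathcal A$ is injective, by restricting to a complement of its kernel. Linear inequalities are the *diagonal case*, in which all $G(x)$ are diagonal.

Matrix norms are Frobenius norms, and $X_+$ is the positive semidefinite part of $X$. Since $\|X_+\|$ is the distance from $X$ to the negative semidefinite cone, $X\preceq X'$ implies $\|X_+\|\le\|X'\|$.

### 4.1 The algorithm

Let $\vartheta=1/(10^4m)$. Put $\theta=\vartheta$ in the diagonal case and $\theta=\vartheta^2$ in general. For an invertible matrix $W$, define

$$
G_W(x)=W^\top G(x)W,\qquad \mathcal A_Wd=W^\top(\mathcal Ad)W,\qquad |d|=\|\mathcal A_Wd\| .
$$

Let $|\cdot|_*$ be the norm dual to $|\cdot|$. The matrix $W$ encodes the penalties. We store the multiplier in scaled form $Y\succeq0$, so the actual multiplier is $WYW^\top$.

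Start from $(x,Y,W)=(x^0,0,I)$ and repeat the following steps.

1. Set $r=\|Y\|+\|G_W(x)_+\|$. Starting at $x$, apply the semismooth Newton method with Armijo backtracking to
$$
\psi(u)=\tfrac12\|(Y+G_W(u))_+\|^2+\tfrac\theta2|u-x|^2 .
$$
Stop at the first iterate $x'$ with $|\nabla\psi(x')|_*\le\theta^2r$.
2. Set $Y'=(Y+G_W(x'))_+$.
3. If $\|Y'\|\le r/4$, set $U=I$. Otherwise set $P=Y'/\|Y'\|$ and $U=(I+P^2)^{1/2}$. Replace $(x,Y,W)$ by $(x',\,U^{-1}Y'U^{-1},\,WU)$.

The Newton matrices are $\mathcal A_W^*(V+\theta I)\mathcal A_W$, where $V$ is a generalized Jacobian of the projection $X\mapsto X_+$. We use only that $V$ is self-adjoint and $0\preceq V\preceq I$. The Armijo constants are fixed, with sufficient-decrease constant at most $1/2$. Step 3 changes the penalties but not the actual multiplier.

In the diagonal case, put $\sigma_i=W_{ii}^4$ and $\mu_i=W_{ii}^2Y_{ii}$. Step 1 is then the usual proximal subproblem, with penalty $\sigma_i$ on row $i$ and proximal matrix $\theta A^\top\mathrm{Diag}(\sigma)A$. This is the preconditioner suggested in [1], applied to the weighted rows. Step 2 is the usual update $\mu_i\leftarrow(\mu_i+\sigma_ig_i(x'))_+$. When the test in Step 3 fails, the penalties become

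$$
\sigma_i\leftarrow\sigma_i\left(1+\frac{\mu_i^2/\sigma_i}{\sum_j\mu_j^2/\sigma_j}\right)^2 .
$$

**Theorem 2.** *Suppose that $G(x^*)\preceq-\varepsilon I$ for some $x^*$ and $\varepsilon>0$. Put*

$$
R^2=\|G(x^0)-G(x^*)\|^2+\|G(x^*)\|^2,\qquad \ell=\lceil\log_2(2R/\varepsilon)\rceil .
$$

*After $K$ outer iterations,*

$$
\lambda_{\max}(G(x^K))\le R\,2^{3m\ell-K/2}.
$$

*In particular, $G(x^K)\preceq\varepsilon I$ for all $K\ge8m\ell$. These $8m\ell$ iterations take $O(m^3\ell\log m)$ Newton steps in the diagonal case and $O(m^5\ell\log m)$ in general.*

The algorithm does not use $x^*$, $R$ or $\varepsilon$. Section 4.3 removes the strict feasibility assumption.

### 4.2 Proof

**The inner loop.** In the norm $|\cdot|$, the function $\psi$ is $\theta$-strongly convex and $2$-smooth. The Newton matrices obey the same bounds. For a Newton direction $d$, put $\kappa=-\langle\nabla\psi,d\rangle$. Then

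$$
\theta|d|^2\le\kappa\le2|d|^2,\qquad \kappa\ge\tfrac12|\nabla\psi|_*^2 .
$$

Every $\alpha\le\kappa/(2|d|^2)$ passes the Armijo test. So each step decreases $\psi$ by at least a constant times

$$
\kappa^2/|d|^2\ge\tfrac\theta2|\nabla\psi|_*^2\ge\theta^2(\psi-\min\psi).
$$

Initially $\psi-\min\psi\le r^2/2$, and always $|\nabla\psi|_*^2\le4(\psi-\min\psi)$. Hence Step 1 takes $O(\theta^{-2}\log(1/\theta))$ Newton steps.

**A slowly growing potential.** Define

$$
Z=-G_W(x^*)\succ0,\qquad X=G_W(x)+Z,\qquad E^2=\|Y\|^2+\theta\|X\|^2,\qquad \Phi=E^2+\theta\|Z\|^2 .
$$

Let $X',E',\Phi'$ be the same quantities for $(x',Y',W)$. We claim that one outer iteration multiplies $\Phi$ by at most $e^{1/(6m)}$.

Descent in Step 1 gives

$$
\|Y'\|^2+\theta\|X'-X\|^2=2\psi(x')\le r^2. \tag{14}
$$

By the definition of $Y'$,

$$
G_W(x')\preceq Y',\qquad Y'G_W(x')=Y'(Y'-Y). \tag{15}
$$

Expand $\langle\nabla\psi(x'),x'-x^*\rangle$ using (15). The stopping test then gives

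$$
\langle Y',Z\rangle+\langle Y',Y'-Y\rangle+\theta\langle X',X'-X\rangle\le\theta^2r\|X'\|. \tag{16}
$$

Since $\langle Y',Z\rangle\ge0$, we obtain $E'^2\le EE'+\theta^{3/2}rE'$. Also $G_W(x)\preceq X$, so $r\le\|Y\|+\|X\|\le2E/\sqrt\theta$. Thus

$$
E'\le(1+2\theta)E,\qquad \Phi'\le(1+2\theta)^2\Phi. \tag{17}
$$

Now suppose that Step 3 changes $W$. Then $r<4\|Y'\|\le4E'$. By (14) and (16), $\langle Y',Z\rangle\le r\|Y'\|+2rE'$. Dividing by $\|Y'\|$ gives

$$
\langle P,Z\rangle\le12E'. \tag{18}
$$

So the penalties are raised in directions where $x^*$ has little slack. By (15),

$$
\|PX'\|\le\|PZ\|+\|Y'-Y\|\le\|PZ\|+5E'.
$$

Step 3 replaces $X'$ and $Z$ by $UX'U$ and $UZU$, and it does not increase the norm of $Y'$. For any symmetric $M$,

$$
\|UMU\|^2=\|M\|^2+2\|PM\|^2+\|PMP\|^2\le\|M\|^2+3\|PM\|^2 .
$$

Consequently

$$
\Phi_{\rm new}\le\Phi'+9\theta\|PZ\|^2+150\,\theta E'^2 .
$$

In the diagonal case, $\|PZ\|\le\langle P,Z\rangle\le12E'$. In general, $Z^2\preceq\|Z\|Z$ and $P^2\preceq P$, so (18) gives

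$$
\theta\|PZ\|^2\le\theta\|Z\|\langle P,Z\rangle\le6\sqrt\theta\,\Phi' .
$$

In both cases $\Phi_{\rm new}\le(1+1500\vartheta)\Phi'$. Together with (17), this bounds the growth factor by $e^{1504\vartheta}\le e^{1/(6m)}$, as claimed.

**Counting penalty increases.** Suppose that $K_1$ of the first $K$ iterations change $W$. Each such change multiplies $\det Z$ by

$$
\det(I+P^2)\ge1+\|P\|^2=2 .
$$

Initially $\det Z\ge\varepsilon^m$ and $\Phi=\theta R^2$. After $K$ iterations, therefore,

$$
2^{K_1/m}\varepsilon\le(\det Z)^{1/m}\le\|Z\|\le e^{K/(12m)}R .
$$

Since $12\ln2>8$, it follows that

$$
K_1\le m\ell+K/8. \tag{19}
$$

**Decrease of the residual.** If $W$ is unchanged, (15) gives $r_{\rm new}\le2\|Y'\|\le r/2$. Otherwise, (14) and (15) give

$$
r_{\rm new}\le\|U^{-1}Y'U^{-1}\|+\|UY'U\|\le3\|Y'\|\le4r .
$$

The initial residual is at most $R$. By (19), the residual after $K$ iterations satisfies

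$$
r_K\le R\,2^{-(K-K_1)}4^{K_1}\le R\,2^{3m\ell-K/2}.
$$

Finally, $WW^\top\succeq I$ throughout, because $U^2\succeq I$. So $G_W(x^K)\preceq r_KI$ implies $G(x^K)\preceq r_K(WW^\top)^{-1}\preceq r_KI$. This proves Theorem 2. $\blacksquare$

### 4.3 Consequences

**Arbitrary feasible systems.** If $G(x)\preceq0$ is merely feasible, apply the algorithm to $G-\varepsilon I$. It finds $x$ with $G(x)\preceq2\varepsilon I$, and its cost depends only logarithmically on $1/\varepsilon$. No Slater condition, nondegeneracy or error bound is needed.

**Exact feasibility.** If $G(x^*)\preceq-2\varepsilon I$, apply the algorithm to $G+\varepsilon I$ to obtain an exactly feasible point. For (1) we can take $\ell=O(n^2)$. Thus the instance that needs more than $2^{n-3}$ operations with a scalar penalty is solved in $O(n^5\log n)$ Newton steps.

**Optimization.** Suppose that $\min\{c^\top x:\mathcal Ax\preceq B\}$ and its dual have optimal solutions with no duality gap. The optimal pairs are the solutions of

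$$
\mathcal Ax\preceq B,\qquad \Lambda\succeq0,\qquad \pm(\mathcal A^*\Lambda+c)\le0,\qquad c^\top x+\langle B,\Lambda\rangle\le0 .
$$

This is one block-diagonal matrix inequality, and it is diagonal for linear programs. So the method finds an $\varepsilon$-KKT point of any such linear or semidefinite program. The number of Newton steps is polynomial in the dimensions, in $\log(1/\varepsilon)$, and in the logarithms of the norms of the data, the starting point and one optimal pair.

**A faster inner solver.** The outer analysis uses only the stopping test and $\psi(x')\le\psi(x)$. Nesterov's accelerated gradient method in the norm $|\cdot|$, returning its best iterate, achieves both in $O(\theta^{-1/2}\log(1/\theta))$ steps. For linear inequalities this gives $O(m^{3/2}\ell\log m)$ linear solves in total, with at most one new matrix per outer iteration.

## 5. Scope

Theorem 1 assumes exact Newton directions, step lengths at most one, a relative stopping test and the stated starting point. It does not cover truncated conjugate gradient solves, arbitrary nondiagonal preconditioners, or penalties that fall by a factor greater than $2^n$.

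Theorem 2 treats an objective through the primal–dual system and uses its own relative stopping test. Its exponents are worse than those of interior-point methods, and its constants are not tuned for practice. Whether a barrier-free ALM can match the $O(\sqrt m\log(1/\varepsilon))$ bound remains open.

## References

1. L. Yang, J. Zhu, L. Liang, K.-C. Toh. Convergence analysis of a relative-type inexact preconditioned proximal ALM for convex nonlinear programming. arXiv preprint, October 2025.
2. R. T. Rockafellar. Augmented Lagrangians and applications of the proximal point algorithm in convex programming. *Math. Oper. Res.* 1 (1976).
3. J. Eckstein, P. J. S. Silva. A practical relative error criterion for augmented Lagrangians. *Math. Program.* 141 (2013).
4. X.-Y. Zhao, D. Sun, K.-C. Toh. A Newton-CG augmented Lagrangian method for semidefinite programming. *SIAM J. Optim.* 20 (2010).
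5. X. Li, D. Sun, K.-C. Toh. An asymptotically superlinearly convergent semismooth Newton augmented Lagrangian method for linear programming. *SIAM J. Optim.* 30 (2020).
6. O. L. Mangasarian. A finite Newton method for classification. *Optim. Methods Softw.* 17 (2002).
7. O. L. Mangasarian. A Newton method for linear programming. *J. Optim. Theory Appl.* 121 (2004).
8. Y. Xu. Iteration complexity of inexact augmented Lagrangian methods for constrained convex programming. *Math. Program.* 185 (2021).
9. Z. Lu, Z. Zhou. Iteration-complexity of first-order augmented Lagrangian methods for convex conic programming. *SIAM J. Optim.* 33 (2023).
10. A. Sujanani, S. Ghadimi, H. Wolkowicz. Optimal nonergodic primal-dual complexity of efficient inexact parameter-free augmented Lagrangian methods. arXiv:2608.03170 (2026).
11. Y.-H. Dai, R. Diao, X.-W. Liu, R.-J. Zhang. Polynomial iteration complexity of a path-following smoothing Newton method for symmetric cone programming. arXiv:2604.04376 (2026).
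12. V. Klee, G. J. Minty. How good is the simplex algorithm? In *Inequalities III*, Academic Press, 1972.
13. D. Goldfarb, W. Y. Sit. Worst case behavior of the steepest edge simplex method. *Discrete Appl. Math.* 1 (1979).
14. B. Gärtner, M. Jaggi, C. Maria. An exponential lower bound on the complexity of regularization paths. *J. Comput. Geom.* 3 (2012).
15. J. A. De Loera, J. Haddock, L. Rademacher. The minimum Euclidean-norm point in a convex polytope: Wolfe's combinatorial algorithm is exponential. *SIAM J. Comput.* 49 (2020).
16. M. J. D. Powell. A method for nonlinear constraints in minimization problems. In *Optimization*, Academic Press, 1969.
17. J. Dunagan, S. Vempala. A simple polynomial-time rescaling algorithm for solving linear programs. *Math. Program.* 114 (2008).
18. S. Chubanov. A polynomial projection algorithm for linear feasibility problems. *Math. Program.* 153 (2015).
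19. J. Peña, N. Soheili. Solving conic systems via projection and rescaling. *Math. Program.* 166 (2017).
20. D. Dadush, L. A. Végh, G. Zambelli. Rescaling algorithms for conic feasibility. *Math. Oper. Res.* 45 (2020).
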